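# Single-file spreading of $N$ unequal particles: Uniform estimates and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study $N$ Brownian particles with contact repulsion, released from one point of a line, each keeping its own arbitrary diffusion constant. A closed expression gives the effective diffusion constant of every particle within absolute numerical factors, for all $N$ and all bare constants. The distribution of the positions is approximated, with an error bound, by an explicit sum of Gaussian and exponential variables. When the mean friction $\bar\gamma$ is finite and nonzero, the central diffusion constant behaves as $\pi/(2\bar\gamma N)$. The edge one behaves as $(\ln N)^{-1}$ with an amplitude that does not self-average, and the limit law of the front is of the Gumbel type only if all particles are identical. A necessary and sufficient condition is found for the edge constant to vanish at large $N$; it fails for broadly distributed frictions. The covariance of the two edges is bounded by the inverse of the total friction.

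## I. Introduction

When identical Brownian particles cannot cross, a collision is equivalent to an exchange of labels, and their positions are the order statistics of independent walkers. This remark underlies Harris' $t^{1/2}$ law for a tracer in an infinite file [1]. It also applies to a finite cluster released from a point. For that problem Aslangul [2] found, in a Gaussian approximation, that the effective diffusion constant decreases as $N^{-1}$ at the center and as $(\ln N)^{-1}$ at the edges. Other ranks and other dynamics were treated by Burkhardt [3], and the exact amplitudes follow from the theory of order statistics [4].

The exchange of labels is no longer available when the particles have different diffusion constants, and much less is then known. The two-body problem was solved by Ambjörnsson, Lizana, Lomholt and Silbey [5]. For an infinite lattice file in equilibrium, Gonçalves and Jara [6] proved that the mean friction governs the tracer. Broad distributions of frictions were studied by scaling arguments [7] and by replacing the file with a harmonic chain [8,9].

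The closest work is Ref. [10], where the cluster is given random diffusion constants. Its $N$-body density is written there, and is then averaged with the sample-dependent normalization replaced by $N!$. This annealed average weights each sample by the probability that free particles would end up in the right order, and so leads back to order statistics. I know of no determination of the large-$N$ behaviour of a *given* cluster of unequal particles.

That quenched problem is solved here for the equal-time statistics. Section II gives the diffusion constant of every particle within absolute factors, with no assumption on the bare constants, and decides when the edge constant tends to zero. Section III deals with correlations. Section IV gives the distribution laws and the exact asymptotic amplitudes. The $N^{-1}$ and $(\ln N)^{-1}$ laws of Ref. [2] appear as a special case, while the results for random samples differ from the annealed ones in amplitudes, thresholds and exponents. No Gaussian or harmonic approximation is assumed.

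## II. One-particle transport coefficients

### A. A closed expression

Particle $n$ has bare diffusion constant $1/\gamma_n$, where $\gamma_n>0$ is its friction, and $N\ge2$. The density obeys $\partial_tp=\sum_n\gamma_n^{-1}\partial_n^2p$ in the sector $x_1<\dots<x_N$. The no-flux condition is $\gamma_n^{-1}\partial_np=\gamma_{n+1}^{-1}\partial_{n+1}p$ at $x_n=x_{n+1}$. If all particles start at the origin, the solution is [10]

$$
p(x;t)\propto t^{-N/2}\exp\Big(-\sum_n\frac{\gamma_nx_n^2}{4t}\Big),\qquad x_1<\dots<x_N. \tag{1}
$$

The law of $\xi=x/\sqrt{2t}$ is thus independent of time. With the notation of Ref. [2],

$$
\langle x_n\rangle=V_{1/2,n}\,t^{1/2},\qquad \Delta x_n^2=2D_n(N)\,t, \tag{2}
$$

one has $V_{1/2,n}=\sqrt2\langle\xi_n\rangle$ and $D_n(N)=\operatorname{Var}\xi_n$. All averages are taken at fixed frictions.

Let $\Gamma=\sum_n\gamma_n$ be the total friction. To the gap $k=1,\dots,N-1$ attach the quantities

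$$
\Gamma_k=\sum_{n\le k}\gamma_n,\quad \Gamma'_k=\Gamma-\Gamma_k,\quad \theta_k=\frac{\Gamma_k}{\Gamma'_k},\quad
L_k=\sum_{j=1}^{N-1}\min\Big(\frac{\theta_j}{\theta_k},\frac{\theta_k}{\theta_j}\Big). \tag{3}
$$

The number $L_k\ge1$ counts the gaps which divide the friction in roughly the same proportion as gap $k$.

**Result 1.** *For all $N$, $n$ and all frictions,*

$$
\frac{F_n}{32}\le D_n(N)\le 8F_n,\qquad
F_n=\frac1\Gamma\Big[1+\sum_{k<n}\frac{\theta_k}{L_k}+\sum_{k\ge n}\frac1{\theta_kL_k}\Big]. \tag{4}
$$

*The drift of the left particle is negative, and*

$$
\Lambda\le V_{1/2,1}^2\le8\Lambda,\qquad \Lambda=\sum_{k<N}\Big(\frac1{\Gamma_k}-\frac1\Gamma\Big). \tag{5}
$$

The right particle is obtained by reversing the labels. For equal frictions and $k\le N/2$, $L_k$ is of order $k\ln(N/k)$, so that (4) contains both laws of Ref. [2]. I have not tried to optimize the numerical factors.

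The proof takes up the next two subsections. Until Sec. IV C, the letter $C$ denotes absolute constants. I use the following standard facts.

- Marginals and linear images of log-concave densities are log-concave [11].
- A log-concave variable satisfies $\langle X^4\rangle\le C\langle X^2\rangle^2$, and its density is at most $C/\sqrt{\operatorname{Var}X}$ [12].
- A log-concave density has an increasing hazard rate. If the variable is positive, $\langle X^j\rangle\le j!\langle X\rangle^j$ for integers $j\ge1$ [13].
- For a density $e^{-U}$ on $\mathbb R^d$ with positive definite Hessian $U''$, the Brascamp–Lieb inequality [14] reads $\operatorname{Var}F\le\langle\nabla F\cdot(U'')^{-1}\nabla F\rangle$.

### B. Pressures

Introduce the center of friction $\bar\xi=\Gamma^{-1}\sum_n\gamma_n\xi_n$ and the gaps $g_k=\xi_{k+1}-\xi_k$. Then

$$
\xi_n=\bar\xi+\sum_{k<n}\frac{\Gamma_k}\Gamma g_k-\sum_{k\ge n}\frac{\Gamma'_k}\Gamma g_k,\qquad
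\sum_n\gamma_n\xi_n^2=\Gamma\bar\xi^2+g\cdot Ag, \tag{6}
$$

where $A$ is the symmetric positive definite matrix

$$
A_{jk}=\frac{\Gamma_j\Gamma'_k}{\Gamma}=\sqrt{A_{jj}A_{kk}}\,\rho_{jk}\quad(j\le k),\qquad \rho_{jk}=e^{-|\ln\theta_j-\ln\theta_k|/2}. \tag{7}
$$

Hence $\bar\xi$ is a centered Gaussian of variance $1/\Gamma$, independent of the gaps. The inverse of $A$ is tridiagonal:

$$
(A^{-1}w)_k=\frac{w_k-w_{k-1}}{\gamma_k}+\frac{w_k-w_{k+1}}{\gamma_{k+1}},\qquad w_0=w_N=0. \tag{8}
$$

The strictly convex function $\frac12g\cdot Ag-\sum_k\ln g_k$ has a unique minimum on the positive orthant. Write it as $g_k=1/P_k$. The *pressures* $P_k$ are then the unique positive solution of

$$
(A^{-1}P)_k=\frac1{P_k},\qquad\text{that is,}\qquad P_k=\sum_j\frac{A_{kj}}{P_j}. \tag{9}
$$

They obey a comparison principle: *if $w>0$ and $w_k(A^{-1}w)_k\le\lambda^2$ for all $k$, then $w\le\lambda P$, and likewise with both inequalities reversed.* Indeed, at a positive maximum of $w-\lambda P$, Eq. (8) gives $(A^{-1}w)_k\ge\lambda/P_k>\lambda^2/w_k$, a contradiction. The reversed case is treated at a negative minimum.

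Since $\rho_{ki}\ge\rho_{kj}\rho_{ji}$, one has $A_{ki}A_{jj}\ge A_{kj}A_{ji}$. Dividing by $P_i$ and summing over $i$ gives

$$
\frac{P_k}{P_j}\ge\frac{A_{kj}}{A_{jj}}=\begin{cases}\Gamma_k/\Gamma_j,&k\le j,\\ \Gamma'_k/\Gamma'_j,&k\ge j.\end{cases} \tag{10}
$$

The pressures are now determined within a factor of two:

$$
A_{kk}L_k\le P_k^2\le4A_{kk}L_k. \tag{11}
$$

For the lower bound, insert $1/P_j\ge A_{kj}/(A_{jj}P_k)$ in (9) and use $L_k=\sum_j\rho_{kj}^2$. For the upper bound, put $U_k=\sum_{j\le k}\Gamma_j/P_j$ and $U'_k=\sum_{j>k}\Gamma'_j/P_j$. Equation (9) reads

$$
\Gamma P_k=\Gamma'_kU_k+\Gamma_kU'_k=\Gamma'_kU_{k-1}+\Gamma_kU'_{k-1}.
$$

It follows that

$$
U_j^2-U_{j-1}^2\le\frac{2U_j\Gamma_j}{P_j}\le2\Gamma\theta_j,\qquad
U'^{\,2}_{j-1}-U'^{\,2}_j\le\frac{2U'_{j-1}\Gamma'_j}{P_j}\le\frac{2\Gamma}{\theta_j}.
$$

Summation yields $P_k\le\sqrt{2A_{kk}}\,(\sqrt{L^-}+\sqrt{L^+})$, where $L^-$ and $L^+$ are the parts of $L_k$ with $j\le k$ and $j>k$. This proves (11). Keeping only the terms $j\ge k$ in the lower bound gives

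$$
P_k^2\ge\Gamma_k^2\sum_{k\le j<N}\Big(\frac1{\Gamma_j}-\frac1\Gamma\Big). \tag{12}
$$

Define $B_{jk}=A_{jk}/(P_jP_k)$ and $\varepsilon_k=B_{kk}$. By (9), the positive definite matrix $B$ has positive entries and unit row sums, so its spectrum lies in $(0,1]$. Together with (10) and (11), this gives

$$
\frac1{4L_k}\le\varepsilon_k\le\frac1{L_k},\qquad (B^2)_{kk}\le\varepsilon_k,\qquad B_{kj}\le\min(\varepsilon_k,\rho_{kj}). \tag{13}
$$

I shall also need

$$
\sum_j\frac{B_{kj}}{L_j}\le C\ell_k,\qquad \ell_k=\frac{1+\ln L_k}{L_k}. \tag{14}
$$

To see this, group the indices $j$ according to the integer part $d$ of $\ln(\theta_j/\theta_k)$. In a group of $\nu$ indices each has $L_j\ge\nu/e$, so the sum of $1/L_j$ over the group is at most $e$. The left side of (14) is therefore at most $e\sum_{d\in\mathbb Z}\min(L_k^{-1},e^{(1-|d|)/2})\le C\ell_k$. Note that $L_k^{-1}\le\ell_k\le\min(1,2L_k^{-1/2})$.

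### C. Fluctuations of the gaps

The reduced gaps $z_k=P_kg_k$ have density proportional to $e^{-z\cdot Bz/2}$ on the positive orthant. Set $q=Bz$, $m=\langle z\rangle$ and $\bar q=\langle q\rangle$. If a function $h$ vanishes at $z_k=0$, integration by parts gives

$$
\langle hq_k\rangle=\langle\partial_kh\rangle,\qquad\text{in particular}\quad\langle z_kq_k\rangle=1. \tag{15}
$$

*Mean values.* Write the marginal density of $z_k$ as $e^{-U}$. It is log-concave. It is also the product of $e^{-\varepsilon_kz_k^2/2}$ with the Laplace transform of a positive measure on $[0,\infty)$, which is decreasing and log-convex. Hence $U'\ge0$ and $0\le U''\le\varepsilon_k$.

Since $U'=\langle q_k|z_k\rangle$, the density has its maximum $e^{-U(0)}=\langle U'\rangle=\bar q_k$ at the origin. This forces $m_k\ge1/(2\bar q_k)$. Moreover $1-m_k\bar q_k=\operatorname{Cov}(z_k,U')$ lies between $0$ and $\varepsilon_k\operatorname{Var}z_k\le\varepsilon_km_k^2$. Thus $r_k=m_k\bar q_k$ satisfies

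$$
\tfrac12\le r_k\le1,\qquad 1-r_k\le\varepsilon_km_k^2. \tag{16}
$$

The vector $w=A\langle g\rangle$ has components $P_k\bar q_k$ and obeys $w_k(A^{-1}w)_k=r_k$. The comparison principle gives

$$
2^{-1/2}\le\bar q_k\le1,\qquad\tfrac12\le m_k\le\sqrt2. \tag{17}
$$

In particular $m\ge r$, so that componentwise $0\le1-\bar q=B(1-m)\le B(1-r)\le2B\varepsilon$. Using (14), and then $m_k=r_k/\bar q_k$, one finds

$$
|\bar q_k-1|+|m_k-1|\le C\ell_k. \tag{18}
$$

*Upper bound on variances.* The next inequality is a variant of Klartag's Poincaré inequality on the orthant [15], and the change of variables follows his idea. Put $z_k=|w_k|^2$ with $w_k\in\mathbb R^2$. The Jacobian is constant. The Hessian of $\frac12z\cdot Bz$ in the variables $w$ has blocks $2q_k\delta_{jk}I+4B_{jk}w_jw_k^{T}$, and the second term is a positive semidefinite matrix. The Brascamp–Lieb inequality then gives, for polynomials $F$,

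$$
\operatorname{Var}F\le2\sum_k\Big\langle\frac{z_k}{q_k}(\partial_kF)^2\Big\rangle. \tag{19}
$$

The degeneracy at $w=0$ is removed by adding $\eta|w|^2$ to the potential and letting $\eta\to0$.

To control the weights, apply (15) to $h=z_k^2/q_k$, $z_k^3/q_k^2$ and $z_k^4/q_k$, using $\partial_kq_k=\varepsilon_k$ and $\varepsilon_kz_k\le q_k$. This gives

$$
\Big\langle\frac{z_k}{q_k}\Big\rangle\le\langle z_k^2\rangle\le4,\qquad
\Big\langle\frac{z_k^2}{q_k^2}\Big\rangle\le\Big\langle\frac{z_k^3}{q_k}\Big\rangle\le\frac{\langle z_k^4\rangle}3\le C.
$$

*Lower bound on variances.* For a vector $b$, let $S_b=\sum_kb_k(z_kq_k-1)$. By (15), $S_b$ is centered and

$$
\langle FS_b\rangle=\sum_kb_k\langle z_k\partial_kF\rangle. \tag{20}
$$

The choice $F=S_b$ gives $\langle S_b^2\rangle=|b|^2+\sum_{jk}b_jb_kB_{jk}\langle z_jz_k\rangle$. This is at most $2|b|^2$, because $|b_jb_k|\le(b_j^2+b_k^2)/2$ and $\langle z_kq_k\rangle=1$. Now take $F=a\cdot z$ and $b_k=a_km_k$. The Schwarz inequality yields $\operatorname{Var}F\ge\frac12\sum_ka_k^2m_k^2$. With (17) and (19), for every vector $a$,

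$$
\tfrac18|a|^2\le\operatorname{Var}(a\cdot z)\le8|a|^2. \tag{21}
$$

By (6), any linear combination of the positions can be written $f\cdot\xi=a_0\sqrt\Gamma\,\bar\xi+a\cdot z$, with $a=(a_1,\dots,a_{N-1})$ and

$$
a_0=\frac1{\sqrt\Gamma}\sum_nf_n,\qquad
a_k=\frac1{\Gamma P_k}\Big(\Gamma_k\sum_{n>k}f_n-\Gamma'_k\sum_{n\le k}f_n\Big). \tag{22}
$$

For $f\cdot\xi=\xi_n$, one has $a_0^2=1/\Gamma$, while $a_k^2$ equals $\theta_k\varepsilon_k/\Gamma$ for $k<n$ and $\varepsilon_k/(\Gamma\theta_k)$ for $k\ge n$. Equations (13) and (21) now prove (4). Finally $\langle\xi_1\rangle=-P_1\bar q_1/\gamma_1$ and $A_{11}L_1=\gamma_1^2\Lambda$, so that (11) and (17) prove (5).

### D. Edge and central particles

Fix an infinite sequence of frictions, and let the cluster consist of the first $N$ of them. Since $D_1(N)\ge1/\Gamma$, the edge constant can vanish only if $\sum_k\gamma_k=\infty$.

**Result 2.** *Assume $\sum_k\gamma_k=\infty$, and let $N\to\infty$.*

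*(i) If $\sum_k1/\Gamma_k=\infty$, then $V_{1/2,1}\to-\infty$ and $D_1(N)\to0$.*

*(ii) If $\sum_k1/\Gamma_k<\infty$, then $\xi_1$ converges in law, and $V_{1/2,1}$ and $D_1(N)$ have finite nonzero limits.*

The proof uses two facts from Sec. III, whose derivation does not depend on this subsection. First, $\bar\xi_K=\Gamma_K^{-1}\sum_{n\le K}\gamma_n\xi_n$ has variance at most $1/\Gamma_K$. Second, $\xi_1$ decreases stochastically with $N$.

By monotone convergence, $\Lambda\to\Lambda_\infty=\sum_k1/\Gamma_k$. In case (i), Eq. (5) gives the statement on the drift, and (12) shows that $P_k\to\infty$ for each fixed $k$. The difference $\xi_1-\bar\xi_K$ is a combination of $g_1,\dots,g_{K-1}$ with coefficients of modulus at most one, so its variance tends to zero by (21). Hence $\limsup D_1\le1/\Gamma_K$ for every $K$, which proves (i).

In case (ii), the mean of $\xi_1$ is bounded by (5), and its variance is at most $1/\gamma_1$. Monotonicity then gives convergence in law. Log-concavity bounds the fourth moment, so the first two moments converge. The limiting drift is nonzero by (5). The term $k=1$ of $F_1$ equals $(\Gamma\theta_1)^{-2}\Lambda^{-1}$, and $\Gamma\theta_1\to\gamma_1$. Therefore $\lim D_1\ge1/(32\gamma_1^2\Lambda_\infty)>0$.

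Physically, in case (ii) the inner particles are so sluggish that together they act as a wall. Adding more of them does not narrow the front indefinitely.

For the central particle, take $N\ge4$, $n=\lceil N/2\rceil$, $n_-=\lfloor N/4\rfloor$ and $n_+=\lceil3N/4\rceil$. For $k<n$, the terms $n\le j\le n_+$ give $L_k\ge N\theta_k/(4\theta_{n_+})$. For $k\ge n$, the terms $n_-\le j\le n$ give $L_k\ge N\theta_{n_-}/(4\theta_k)$. Thus

$$
1\le\Gamma D_n(N)\le8\big(1+2\theta_{n_+}+2/\theta_{n_-}\big). \tag{23}
$$

As an example, draw the frictions independently from one law. If its mean is finite, case (i) holds almost surely. Suppose instead that $\operatorname{Prob}(\gamma>y)\sim cy^{-\alpha}$ with $0<\alpha<1$. For $1<\kappa<1/\alpha$, the probabilities $\operatorname{Prob}(\max_{j\le k}\gamma_j\le k^\kappa)$ are summable. Hence $\Gamma_k>k^\kappa$ eventually, and case (ii) holds almost surely.

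For the same broad law, $\Gamma$, $\Gamma_{n_\pm}$ and $\Gamma'_{n_\pm}$, divided by $N^{1/\alpha}$, converge in law to positive stable variables [16]. By (23), the central diffusion constant is of exact order $N^{-1/\alpha}$ in probability. The annealed average of Ref. [10] gives instead $N^{-1/(2\alpha)}$, and only below $\alpha=1/2$.

## III. Correlations

Let $C_{ij}=\langle x_ix_j\rangle-\langle x_i\rangle\langle x_j\rangle$.

**Result 3.** *For all frictions and $i\le j<N$,*

$$
0\le C_{i,j+1}\le C_{ij},\qquad\sum_{n=1}^N\gamma_nC_{in}=2t. \tag{24}
$$

*Consequently*

$$
0\le C_{1N}\le2t/\Gamma. \tag{25}
$$

For identical particles, the positivity and the monotonicity go back to Tukey and Bickel [17].

By (1), $\xi_1,\xi_2,\dots$ is a Markov chain. Given $\xi_j$, the density of $\xi_{j+1}$ is proportional to $h(y)$ on $y>\xi_j$, where

$$
h(y)=e^{-\gamma_{j+1}y^2/2}\int_{y<\xi_{j+2}<\dots<\xi_N}e^{-\sum_{n>j+1}\gamma_n\xi_n^2/2}\,d\xi_{j+2}\cdots d\xi_N
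$$

is log-concave. Put $J(y)=\int_y^\infty h$. The chain can be generated by solving $J(\xi_{j+1})=\omega_jJ(\xi_j)$, with independent uniform variables $\omega_j$ on $(0,1)$.

At fixed $\omega_j$, one has $d\xi_{j+1}/d\xi_j=\lambda(\xi_j)/\lambda(\xi_{j+1})$, where $\lambda=h/J$ is the increasing hazard rate. This derivative lies in $(0,1]$. For $j\ge i$ and fixed $\omega_i,\omega_{i+1},\dots$, both $\xi_{j+1}$ and $\xi_j-\xi_{j+1}$ are therefore nondecreasing functions of $\xi_i$. Their covariances with $\xi_i$ are nonnegative, which gives the inequalities in (24). The sum rule is $\Gamma\operatorname{Cov}(\xi_i,\bar\xi)=1$, a consequence of (6). Equation (25) follows by taking $i=1$.

The two facts used in Sec. II D are now immediate. Positivity and the sum rule give $\operatorname{Var}\sum_{n\le K}\gamma_n\xi_n\le\Gamma_K$. Adding particle $N+1$ multiplies the density of the first $N$ by a decreasing function of $\xi_N$. By the above construction, it multiplies the density of $\xi_1$ by a decreasing function of $\xi_1$, and so decreases $\xi_1$ stochastically.

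For identical particles, (25) gives $C_{1N}/\Delta x_1^2=O(N^{-1}\ln N)$. The $(\ln N)^2$ growth of this ratio reported in Ref. [2] must therefore be withdrawn; it would also violate the Schwarz inequality. In agreement with the classical asymptotic independence of sample extremes [4], the inner particles screen the edges from each other.

## IV. Asymptotic distribution laws

### A. General approximation

Consider a harmonic chain with quadratic form

$$
u\cdot Hu=\sum_n\gamma_nu_n^2+\sum_kP_k^2(u_{k+1}-u_k)^2. \tag{26}
$$

Its spring constants are the squared local pressures, as in the harmonization of a uniform file [8]. Given $f\ne0$, let $u=H^{-1}f$ and $\sigma^2=f\cdot H^{-1}f$, and define

$$
Y=\Big(\sum_n\gamma_nu_n^2\Big)^{1/2}G+\sum_kP_k(u_{k+1}-u_k)(E_k-1). \tag{27}
$$

Here $G$ is a standard Gaussian, the $E_k$ are exponential with mean one, and all are independent. The variance of $Y$ is $\sigma^2$. With the coefficients (22), define also

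$$
\Delta^2=\frac{\sum_ka_k^2\ell_k}{a_0^2+|a|^2}\le\max_k\frac{1+\ln L_k}{L_k}. \tag{28}
$$

**Result 4.** *For all $N$, all frictions and all $f\neq0$,*

$$
\Big|\frac{\operatorname{Var}(f\cdot\xi)}{\sigma^2}-1\Big|\le C\Delta,\qquad
\sup_y\big|\operatorname{Prob}\big(f\cdot(\xi-\langle\xi\rangle)\le y\big)-\operatorname{Prob}(Y\le y)\big|\le C\Delta^{1/4}. \tag{29}
$$

Thus $D_n(N)\sim(H^{-1})_{nn}$ uniformly in $n$, edges included, whenever $\min_kL_k\to\infty$. For one given particle, only the gaps which contribute to its variance need have large $L_k$. The harmonic chain gives the right variance even where the law is not Gaussian.

### B. Derivation

In the coordinates $(\sqrt\Gamma\,\bar\xi,z)$, the matrix $H$ is $1\oplus(I+B)$. Putting $b=(I+B)^{-1}a$, one has

$$
b_k=P_k(u_{k+1}-u_k),\qquad\sum_n\gamma_nu_n^2=a_0^2+b\cdot Bb,\qquad\sigma^2=a_0^2+a\cdot b.
$$

Normalize $\sigma=1$. Since the spectrum of $B$ lies in $(0,1]$, this gives $|b|^2\le|a|^2\le a_0^2+|a|^2\le2$.

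By (8), $I+B^{-1}$ is positive definite with nonpositive off-diagonal entries. Its inverse $M=B(I+B)^{-1}$ therefore has nonnegative entries. From $M+MB=B$ one gets $M_{kj}\le B_{kj}$. Since $b=a-Ma$, Jensen's inequality and (14) give

$$
|b_k|\le|a_k|+\sum_jB_{kj}|a_j|,\qquad
\beta^2:=\sum_k\frac{b_k^2}{L_k}\le C\sum_ka_k^2\ell_k\le C\Delta^2. \tag{30}
$$

Let $\tilde z=z-m$, $\tilde q=B\tilde z$, and $W=a\cdot\tilde z=\sum_kb_k(\tilde z_k+\tilde q_k)$. The main step is to show that $W$ is close to the variable $S_b$ of Eq. (20). Expanding $z_kq_k$ gives

$$
S_b-W=\sum_kb_k\big[(\bar q_k-1)\tilde z_k+(m_k-1)\tilde q_k\big]+T-\langle T\rangle,\qquad T=\sum_kb_k\tilde z_k\tilde q_k.
$$

By (18) and (21), the linear part has variance at most $C\beta^2$. Next, $\partial_jT=\sum_kB_{jk}(b_j+b_k)\tilde z_k$ is linear in $\tilde z$, hence log-concave. Equation (19), the Schwarz inequality, and then (21) and (13), give

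$$
\operatorname{Var}T\le C\sum_j\langle(\partial_jT)^4\rangle^{1/2}\le C\sum_{jk}B_{jk}^2(b_j^2+b_k^2)\le C\beta^2.
$$

Therefore

$$
\langle(S_b-W)^2\rangle\le C\beta^2. \tag{31}
$$

Using (20) and (18), one obtains

$$
\langle W^2\rangle=\langle WS_b\rangle+O(\beta)=\sum_ka_kb_km_k+O(\beta)=a\cdot b+O(\beta).
$$

Adding the variance $a_0^2$ of the independent Gaussian part proves the first bound in (29).

For the second, I derive a differential equation for $\varphi(\tau)=\langle e^{i\tau W}\rangle$, in the manner of Tikhomirov [18]. By (31) and (20),

$$
\varphi'(\tau)=i\langle S_be^{i\tau W}\rangle+O(\beta)=-\tau\sum_ka_kb_k\langle z_ke^{i\tau W}\rangle+O(\beta).
$$

Equation (15) with $h=z_ke^{i\tau W}$ reads

$$
(1-i\tau a_k)\langle z_ke^{i\tau W}\rangle=\varphi-\langle z_k(q_k-1)e^{i\tau W}\rangle.
$$

The last term is $O(L_k^{-1/2})$, because $\langle(q_k-1)^2\rangle\le C\ell_k^2+8(B^2)_{kk}\le C/L_k$. Since $\sum_k|a_kb_k|L_k^{-1/2}\le C\beta$, it follows that

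$$
\varphi'=-\tau\varphi\sum_k\frac{a_kb_k}{1-i\tau a_k}+O\big((1+|\tau|)\beta\big). \tag{32}
$$

The characteristic function of $Y$ is $e^{-a_0^2\tau^2/2}\psi(\tau)$, where

$$
\psi=e^{-\tau^2b\cdot Bb/2}\prod_k\frac{e^{-i\tau b_k}}{1-i\tau b_k},\qquad
\frac{\psi'}\psi=-\tau\sum_k\Big[\frac{b_k^2}{1-i\tau b_k}+b_k(a_k-b_k)\Big].
$$

The difference between the sum in (32) and this last sum is $\sum_kb_k[K(a_k)-K(b_k)]$, with $K(s)=s/(1-i\tau s)-s$. One has $|K'(s)|\le2|\tau s|$ and $|a_k-b_k|=|(Bb)_k|\le|b|L_k^{-1/2}$. The difference is thus $O(|\tau|\beta)$, and

$$
\varphi'=(\psi'/\psi)\,\varphi+O\big((1+\tau^2)\beta\big).
$$

As $|\psi|$ is nonincreasing in $|\tau|$, integration gives $|\varphi-\psi|\le C(|\tau|+|\tau|^3)\Delta$. This bound survives multiplication by $e^{-a_0^2\tau^2/2}$.

The variable $Y$ is log-concave with unit variance, so its density is bounded by $C$. Esseen's smoothing inequality [16] bounds the distance between the distribution functions by

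$$
C\int_0^R\frac{|\varphi-\psi|}{\tau}\,d\tau+\frac CR\le C\Delta(R+R^3)+\frac CR
$$

for every $R>0$. The choice $R=\Delta^{-1/4}\ge1$ completes the proof. If $\Delta=0$, then $a=0$ and the two laws coincide.

### C. Finite mean friction

Take again a fixed infinite sequence, and assume only that

$$
\Gamma_k/k\to\bar\gamma\in(0,\infty). \tag{33}
$$

This covers periodic sequences, and almost every sample of a stationary ergodic sequence with finite mean.

**Result 5.** *Under (33), as $N\to\infty$,*

$$
V_{1/2,1}\sim-2\sqrt{\frac{\ln N}{\bar\gamma}},\qquad
D_1(N)\sim\frac{\bar\gamma}{2\ln N}\sum_{k=1}^\infty\frac1{\Gamma_k^2}, \tag{34}
$$

*and, in law,*

$$
\sqrt{\frac{\ln N}{\bar\gamma t}}\,\big(\langle x_1\rangle-x_1\big)\ \longrightarrow\ Z=\sum_{k=1}^\infty\frac{E_k-1}{\Gamma_k}. \tag{35}
$$

Multiplying all frictions by a constant merely rescales $\xi$, so one may take $\bar\gamma=1$. From here on $c$ and $C$ may depend on the sequence. One has $ck\le\Gamma_k\le Ck$ and $\max_{k\le N}|\Gamma_k-k|=o(N)$. When $k/N$ stays in a compact part of $(0,1)$, $L_k$ is of exact order $N$, and so is $P_k$ by (11). Equation (10) with $j=\lfloor N/2\rfloor$ then gives $P_k\ge c\Gamma_k$ for $k\le N/2$ and $P_k\ge c\Gamma'_k$ for $k>N/2$.

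Put $y_k=(P_k-P_{k-1})/\gamma_k$ and $v_k=P_k/\Gamma_k$. By (9), $y_k-y_{k+1}=1/P_k$. Also $v_k=\Gamma_k^{-1}\sum_{j\le k}\gamma_jy_j$, so $v_k$ decreases with $k$, and

$$
0\le v_k-y_k\le v_k-y_{k+1}=\frac1{\Gamma_k}\sum_{j\le k}\frac1{v_j}\le\frac C{v_k}.
$$

Consequently

$$
y_k^2-y_{k+1}^2=\frac{y_k+y_{k+1}}{\Gamma_kv_k}=\frac2{\Gamma_k}\big[1+O(v_k^{-2})\big]. \tag{36}
$$

For $k\le N/4$ and large $N$, Eq. (12) gives $v_k^2\ge c\ln(N/2k)$. At $k=\lfloor N/4\rfloor$, $v_k$ is of order one, so $y_k=O(1)$. Summing (36) yields

$$
y_1^2=2\sum_{k\le N}\frac1{\Gamma_k}+O(\ln\ln N)\sim2\ln N.
$$

For fixed $k$ it follows that $P_k\sim\Gamma_ky_1$ and, by (11), that $L_k\to\infty$. Since $\langle\xi_1\rangle=-y_1\bar q_1$, Eq. (18) gives the drift in (34).

Now apply Result 4 to $f\cdot\xi=-y_1\xi_1$. Here $a_0\to0$, and $a_k=y_1\Gamma'_k/(\Gamma P_k)\to1/\Gamma_k$ for each $k$. For $k\le\sqrt N$, the bound on $v_k$ gives $a_k\le C/k$. For all $k$ one has $a_k\le Cy_1/k$, so $\sum_{k>\sqrt N}a_k^2\to0$. Hence $a$ converges to $(1/\Gamma_k)_{k\ge1}$ in square sum, and $\Delta\to0$.

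The contraction $B$ tends to zero entrywise by (13), so $a\cdot Ba\to0$. Therefore $|a-b|^2\le b\cdot Bb\le a\cdot Ba\to0$. Thus $Y\to Z$ in mean square, and (29) proves the rest of Result 5.

The drift of the front depends only on $\bar\gamma$, but its width and shape do not self-average. Indeed,

$$
\langle e^{\lambda Z}\rangle=\prod_k\frac{e^{-\lambda/\Gamma_k}}{1-\lambda/\Gamma_k}\qquad(\lambda<\gamma_1)
$$

continues to a meromorphic function whose poles are exactly the $\Gamma_k$. *The limit law of the front therefore determines every friction in the file, in order.* For a Gumbel law of any scale, the poles are the positive integer multiples of one number. Hence $Z$ is of the Gumbel type if and only if all frictions are equal.

In that case, with $\gamma_k=1/D$, Eq. (35) is Rényi's representation [19] and (34) gives the classical value $\pi^2D/(12\ln N)$. Exponential gaps with cumulative rates also occur in the stationary states of rank-based diffusions [20]. Here they emerge as a limit in a freely expanding cluster.

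The interior behaves quite differently. Let $\chi(s)=\sqrt2\operatorname{erf}^{-1}(2s-1)$ be the Gaussian quantile.

**Result 6.** *Under (33), if $n/N\to s\in(0,1)$, then*

$$
V_{1/2,n}\to\chi(s)\sqrt{\frac2{\bar\gamma}},\qquad
D_n(N)\sim\frac{2\pi s(1-s)\,e^{\chi(s)^2}}{\bar\gamma N}. \tag{37}
$$

*For finitely many distinct values of $s$, the variables $\sqrt N(\xi_n-\langle\xi_n\rangle)$ converge jointly, with their covariances, to a Gaussian vector. For $s\le s'$ its covariance is $2\pi\bar\gamma^{-1}s(1-s')e^{[\chi(s)^2+\chi(s')^2]/2}$.*

For equal frictions, these limits are those of the classical theorem on sample quantiles [4]. It is therefore enough to show that the limits exist and are the same for all sequences with $\bar\gamma=1$.

By (10), $|\ln(P_j/P_k)|\le|\ln(\theta_j/\theta_k)|$. Every subsequence of the functions $P_{\lceil Ns\rceil}/N$ thus has a further subsequence converging locally uniformly on $(0,1)$ to a continuous positive function $\Pi$. By (11), $\Pi(s)^2\le4s(1-s)$. In (9), each term is at most $A_{kk}/P_k=O(1)$ for an interior index $k$. Dominated convergence gives

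$$
\Pi(s)=\int_0^1\frac{\min(s,s')-ss'}{\Pi(s')}\,ds'.
$$

Hence $\Pi''=-1/\Pi$ and $\Pi(0)=\Pi(1)=0$. The difference of two positive solutions would have a positive second derivative at a positive maximum, so the solution is unique. The whole sequence therefore converges, to a profile independent of the frictions.

Let $f\cdot\xi$ be $\sqrt N$ times a fixed nonzero combination of the chosen coordinates. By (10) and (22), $a_0$ converges, and the step functions $\sqrt N\,a_{\lceil Ns\rceil}$ are uniformly bounded and converge almost everywhere. Both limits are independent of the frictions. The limiting function is nonzero, since it jumps at each chosen $s$ with a nonzero coefficient.

Regard $B$ as a contraction of $L^2(0,1)$ with kernel $NB_{\lceil Ns\rceil\lceil Ns'\rceil}$, extended by zero on the last cell. This kernel converges pointwise to $[\min(s,s')-ss']/[\Pi(s)\Pi(s')]$. By (13), it is bounded when one argument stays in a compact set. So $B$ converges on bounded functions of compact support, hence strongly, and then so does $(I+B)^{-1}$. It follows that $\sigma^2=a_0^2+a\cdot(I+B)^{-1}a$ has a positive limit independent of the frictions.

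Moreover $\Delta\to0$ by dominated convergence, since $\ell_k\to0$ in the interior. By (30), $\max_k|b_k|=O(N^{-1/2})$, so $Y$ is asymptotically Gaussian. Result 4 gives the statements on fluctuations. Finally, for $f\cdot\xi=\xi_n$ one has $\langle\xi_n\rangle=\sum_ka_km_k$. Here $Na_k$ is bounded and converges as above, while $m_k$ is bounded and tends to one in the interior by (18). The mean thus also has a limit independent of the frictions, which completes the proof.

For the central particle, (37) gives $D_n(N)\sim\pi/(2\bar\gamma N)$. As in the infinite file [6], the relevant average is the mean friction. The annealed calculation [10] has instead the square of the mean of $\gamma^{1/2}$, which is strictly smaller for a disordered sample.

## References

1. T. E. Harris, J. Appl. Prob. **2**, 323 (1965).
2. C. Aslangul, Europhys. Lett. **44**, 284 (1998); arXiv:cond-mat/9901131.
3. T. W. Burkhardt, *Tagged-particle statistics in single-file motion with random-acceleration and Langevin dynamics*, arXiv:1902.00058.
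4. H. A. David and H. N. Nagaraja, *Order Statistics*, 3rd ed. (Wiley, 2003), Chap. 10.
5. T. Ambjörnsson, L. Lizana, M. A. Lomholt and R. J. Silbey, J. Chem. Phys. **129**, 185106 (2008); arXiv:0803.2485.
6. P. Gonçalves and M. Jara, J. Stat. Phys. **132**, 1135 (2008).
7. O. Flomenbom, Phys. Rev. E **82**, 031126 (2010); arXiv:1002.1450.
8. L. Lizana, T. Ambjörnsson, A. Taloni, E. Barkai and M. A. Lomholt, Phys. Rev. E **81**, 051118 (2010); arXiv:0909.0881.
9. M. A. Lomholt, L. Lizana and T. Ambjörnsson, J. Chem. Phys. **134**, 045101 (2011); arXiv:1011.5582.
10. C. Aslangul, J. Phys. A **33**, 851 (2000); arXiv:cond-mat/9902142.
11. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
12. L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007), Sec. 5.
13. R. E. Barlow and F. Proschan, *Mathematical Theory of Reliability* (Wiley, 1965), Chap. 2.
14. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1.
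15. B. Klartag, Ann. Fac. Sci. Toulouse Math. **22**, 1 (2013); arXiv:1104.2791.
16. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XIII.6 and XVI.3.
17. J. W. Tukey, Ann. Math. Statist. **29**, 588 (1958); P. J. Bickel, Proc. Fifth Berkeley Symp. Math. Statist. Probab. **1**, 575 (1967).
18. A. N. Tikhomirov, Theory Probab. Appl. **25**, 790 (1980).
19. A. Rényi, Acta Math. Acad. Sci. Hungar. **4**, 191 (1953).
20. S. Pal and J. Pitman, Ann. Appl. Probab. **18**, 2179 (2008).
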